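\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Existence of quasi-equilibrium binary black hole solutions to the extended conformal thin sandwich equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we solve the extended conformal thin sandwich equations for conformally flat maximal data with the black hole boundary conditions of Cook and Pfeiffer. For the standard lapse conditions we obtain any number of widely separated black holes, including binaries in quasi-circular orbit, which obey Kepler's third law to leading order. For a small boundary lapse we obtain two black holes at any distance.
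\end{abstract}

\section{Introduction}
Let $\Sigma$ be the complement in $\R^3$ of $n$ open balls with disjoint closures. We denote their centers by $c_i$, their radii by $r_i$ and their boundaries by $S_i$, and $\nu$ is the Euclidean unit normal pointing into $\Sigma$. A metric $g$ and a trace-free symmetric tensor $K$ are \textit{maximal vacuum initial data} if
\[
R_g=|K|_g^2,\qquad \dv_gK=0.
\]
For a binary black hole one wants data that are also nearly stationary. A standard way to produce them is the extended conformal thin sandwich method of York and Pfeiffer \cite{Y,PY1}. One looks for $(g,K)$ together with a lapse $N$ and a shift $\beta$ under which the conformal class of $g$ and the trace of $K$ are momentarily constant. In the conformally flat case we write
\[
g=\psi^4dx^2,\qquad N=\frac W\psi,\qquad K=\psi^{-2}A,\qquad A=\frac{\psi^7}{2W}L\beta ,
\]
where $(L\beta)_{ij}=\partial_i\beta_j+\partial_j\beta_i-\frac23(\dv\beta)\delta_{ij}$. The unknown $U=(\psi,W,\beta)$, with $\psi,W>0$, has to solve the \textit{XCTS equations}
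\begin{equation}\label{xcts}
\Delta\psi=-\tfrac18\psi^{-7}|A|^2,\qquad \Delta W=\tfrac78W\psi^{-8}|A|^2,\qquad \dv A=0,
\end{equation}
where $\Delta=\sum\partial_j^2$, and to tend to $U_\infty=(1,1,0)$ at infinity.

The black holes enter through the \textit{quasi-equilibrium boundary conditions} of Cook and Pfeiffer \cite{C,CP}, see also \cite{JGM}:
\begin{equation}\label{bc}
\partial_\nu\psi+\frac{\psi}{2r_i}=-\frac14\psi^{-3}A(\nu,\nu),\qquad
\beta=W\psi^{-3}\nu+s_i\times(x-c_i)-v_i\qquad\text{on }S_i .
\end{equation}
They make $S_i$ a marginally outer trapped surface without shear. The vectors $v_i$ and $s_i$ fix its velocity and its spin. A fifth condition, on the lapse, is regarded as a choice of gauge. We consider
\begin{equation}\label{lapse}
\partial_\nu W=\frac{\kappa_i}{r_i}W\ \text{ with }\kappa_i\ge0,\qquad\text{or}\qquad W=w_i\ \text{ with }0<w_i\le\frac12\qquad\text{on }S_i.
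\end{equation}
This contains the usual choices $\kappa_i=0$, $\kappa_i=\frac12$ and $w_i=\frac12$. For one sphere at rest the problem is solved by a slice of a Schwarzschild spacetime (Subsection \ref{sch}), whose mass we call $m_i$.

For two holes with centers in the plane $\{x_3=0\}$, an orbit of frequency $\Omega$ about a point $o$ of this plane is described by
\begin{equation}\label{orbit}
v_i=\Omega\, e_3\times(c_i-o),\qquad s_i=\lambda_i\Omega\, e_3 .
\end{equation}
The shift of \cite{CP} is then $\beta+\Omega e_3\times(x-o)$. The holes are corotating if $\lambda_i=-1$ and irrotational if $\lambda_i=0$. Following \cite{GGB}, the orbit is called \textit{quasi-circular} if the ADM momentum vanishes and $M_{ADM}=M_K$, where $\psi\sim1+M_{ADM}/(2|x|)$ and $N\sim1-M_K/|x|$.

These data have been computed for more than twenty years, see for instance \cite{CP,LOPC,Ku}, but to our knowledge their existence has not been proved for any $n\ge2$. Dain \cite{D1} and Maxwell \cite{Ma} solved the constraints with trapped boundaries, and many-body data are available by gluing \cite{CCI}, but none of these works contains the lapse equation. Dain, Jaramillo and Krishnan \cite{DJK} stressed that the Dirichlet condition on $\beta$ leaves the sign of $A(\nu,\nu)$ uncontrolled and so puts existence in doubt. They proved existence after changing both the decomposition and this condition. The extension of their analysis to \eqref{xcts} is raised as a problem in \cite[Section III B]{JAL} and studied there numerically. The maximum principle does not apply to the coupled system, and XCTS systems are known to have nonunique solutions \cite{PY2,BOP,Wa}.

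Our main result answers the existence question in the following cases.

\begin{Theorem}\label{main}
Fix the radii $r_i$ and put $d=\min_{i\ne j}|c_i-c_j|$.
\begin{itemize}
\item[1.] Fix conditions \eqref{lapse}. There are $d_0,\eps_0>0$ such that, whenever $d\ge d_0$ and $|v_i|,|s_i|\le\eps_0$, the problem \eqref{xcts}--\eqref{lapse} has a smooth solution. It is locally unique, depends smoothly on $(v_i,s_i)$, and satisfies $A(\nu,\nu)<0$ on $\partial\Sigma$.
\item[2.] Let $n=2$ and fix also $\lambda_1,\lambda_2\in\R$. For every sufficiently large $d$ there are $\Omega>0$ and $o$ such that the solution with data \eqref{orbit} is quasi-circular, and
\[
\Omega^2d^3=m_1+m_2+O(d^{-1/4}).
\]
\item[3.] Let $n=2$, with no restriction on $d$, and let $\mathsf K>0$. If $\eps>0$ is small enough and $|v_i|,|s_i|\le \mathsf K\eps$, then \eqref{xcts}--\eqref{bc} has a smooth solution with $N=\eps\psi^2$ on $\partial\Sigma$.
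\end{itemize}
\end{Theorem}

The constants are not explicit. We do not treat large spins or circular orbits at small distance, and we make no claim of global uniqueness.

Section 2 contains the main step, the invertibility of the problem linearized at one Schwarzschild slice. In Section 3 we compute the masses and the momentum of one slowly moving hole. Theorem \ref{main} is proved in Section 4.

\section{The linearized problem}
\subsection{Ellipticity}
Put $r=\min_i|x-c_i|$, and fix $\alpha\in(0,1)$ and $\delta=\frac34$. Let $C^{k,\alpha}_\gamma$ be the usual weighted H\"older space of functions on $\Sigma$ with $\nabla^jf=O(r^{-\gamma-j})$, and let $\cX=C^{4,\alpha}_\delta(\Sigma,\R^5)$. After division of its last equation by $\psi^7/(2W)$, the system \eqref{xcts} reads
\begin{equation}\label{quad}
\cP U=Q(U)(\nabla U,\nabla U),\qquad \cP=(\Delta,\Delta,\dv L),
\end{equation}
with $Q$ smooth on $\{\psi,W>0\}$. We collect \eqref{quad}, \eqref{bc} and \eqref{lapse} into one equation $\cF(U)=0$. The map $\cF$ is smooth on the set of $U\in U_\infty+\cX$ with $\psi,W>0$. Its target $\cY$ is the product of $C^{2,\alpha}_{\delta+2}$ with $C^{3,\alpha}(S_i)$ for each boundary condition of order one and $C^{4,\alpha}(S_i)$ for each one of order zero.

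\begin{lemma}\label{index}
At every such $U$, the operator $D\cF(U):\cX\to\cY$ is Fredholm of index zero.
\end{lemma}
\begin{proof}
The interior terms of lower order have coefficients that decay faster than the scaling rate, so they are compact. Hence, up to a compact operator, $D\cF(U)$ acts on $(\psi_1,W_1,\beta_1)$ as $\cP$ with the boundary operators
\[
\partial_\nu\psi_1+\tau\frac{\psi^4}{8W}(L\beta_1)(\nu,\nu),\qquad
\beta_1-(\psi^{-3}W_1-3W\psi^{-4}\psi_1)\nu,\qquad \partial_\nu W_1\ \text{ or }\ W_1,
\]
where $\tau=1$. We check the complementing condition for all $\tau\in[0,1]$.

Freeze the coefficients on the half-space $\{h>0\}$, and consider a decaying solution of tangential frequency $k>0$ in the direction $x_1$. The last condition gives $W_1=0$, and we may take $\psi_1=\theta e^{-kh}\cos kx_1$. The vector field
\[
V=e^{-kh}\Big(\big(1+\tfrac{kh}7\big)\cos kx_1\,\partial_h+\tfrac{kh}7\sin kx_1\,\partial_1\Big)
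\]
satisfies $\dv LV=0$. At $h=0$ we have $V=\cos kx_1\,\nu$ and $(LV)(\nu,\nu)=-\frac87k\cos kx_1$. The second condition therefore gives $\beta_1=-3W\psi^{-4}\theta V$. The first becomes $k(1-\frac37\tau)\theta=0$, so $\theta=0$.

By the estimates of \cite{ADN} and the theory of homogeneous elliptic systems with weight $0<\delta<1$ \cite{LM}, these operators are all Fredholm, and so have the same index. For $\tau=0$ the problem is triangular. Its diagonal entries are the exterior Neumann or Dirichlet problem for $\Delta$ and the exterior Dirichlet problem for $\dv L$, which are isomorphisms.
\end{proof}

\subsection{The maximal slices of Schwarzschild}\label{sch}
Until the end of Section 3 there is one sphere $S$, of center $0$ and radius $r_0$. We recall the time-independent maximal slices of \cite{E}, see also \cite[Section III C]{CP}. Let $t=\log(r/r_0)$, and denote $\partial_t=x\cdot\nabla$ by a prime. Given $0<C<\frac12$, define $y(t)\in(0,1]$, $N$, $\Psi$ and $m_0$ by
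\[
y'=-Ny,\quad y(0)=1,\quad N=\sqrt{1-y+C^2y^4},\qquad
\log\Psi=\frac12\int_0^1\Big(\frac1N-1\Big)\frac{dy}y,\quad 2m_0=r_0\Psi^2 .
\]
The formulas
\[
\psi^2=\frac{2m_0}{ry},\qquad W=N\psi,\qquad \beta=\frac{Cy^3}{2m_0}\,x
\]
define a solution $U_C$ of \eqref{xcts}--\eqref{bc} with $v=s=0$ and mass $m_0$. On $S$ we have $N=C$ and $\psi=\Psi$. With $\rho=Ny^3$,
\begin{equation}\label{N}
N'=\frac y2-2C^2y^4>0,\qquad N\ge C,\qquad 3\int_0^\infty\rho\,dt=1 .
\end{equation}

\begin{lemma}\label{C}
Each condition \eqref{lapse} is satisfied by $U_C$ for exactly one $C\in(0,\frac12)$. We have $C^2<0.19$ in the Robin case and $C\le\frac13$ in the Dirichlet case. The variation $\partial_CU_C$ does not satisfy the linearized lapse condition.
\end{lemma}
\begin{proof}
On $S$ we have $W'/W=(1-C-3C^2)/(2C)$. This function of $C$ has negative derivative, tends to $+\infty$ at $0$, and vanishes at $C=(\sqrt{13}-1)/6$, where $C^2<0.19$.

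Next, $W=C\Psi$ on $S$. From $N^2\ge2Cy^2\sqrt{1-y}$ we get
\[
C\frac{d}{dC}\log(C\Psi)=1-\frac{C^2}2\int_0^1\frac{y^3}{N^3}\,dy\ge1-\sqrt{C/2}>0 .
\]
The bounds $1-y\le N^2\le1-(1-C^2)y$ give $2/(1+C)\le\Psi\le2$. Thus $C\Psi$ tends to $0$ with $C$ and is at least $\frac12$ at $C=\frac13$.
\end{proof}

To linearize at $U_C$ we scale so that $2m_0=1$ and put $R=1/y$. We pass to the cylinder $[0,\infty)\times S^2$ with the metric $r^{-2}dx^2=dt^2+g_{S^2}$. Put $\varphi=r^{1/2}\psi$, $w=r^{1/2}W$ and $\hat A=rA$. By conformal covariance, with all operators now taken on the cylinder,
\begin{gather*}
\Delta\varphi-\tfrac14\varphi=-\tfrac18\varphi^{-7}|\hat A|^2,\qquad
\Delta w-\tfrac14w=\tfrac78w\varphi^{-8}|\hat A|^2,\qquad
\hat A=\frac{\varphi^7}{2w}L\beta,\qquad\dv\hat A=0,\\
4\varphi'=-\varphi^{-3}\hat A_{tt},\qquad \beta=w\varphi^{-3}\partial_t\qquad\text{at }t=0 .
\end{gather*}
For $U_C$ we have $\varphi^2=R$, $w^2=RN^2$, $\beta=Cy^3\partial_t$ and $\hat A=C\Theta$, where $\Theta=-2dt^2+g_{S^2}$. In particular
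\begin{equation}\label{w}
w''=\tfrac14(1+21C^2y^4)\,w .
\end{equation}
Write the variations of $\varphi,w,\hat A,\beta$ as $a\varphi,\,bw,\,CZ,\,C\eta$, and put $z=-\frac12Z_{tt}$ and $e=z-4a$. Then $Z$ is trace-free and divergence-free, $\langle Z,\Theta\rangle=6z$, and
\begin{align}
-(Ra')'-R\Delta_{S^2}a&=\tfrac32C^2y^3e, & a'&=\tfrac C2e\quad\text{at }t=0,\label{a}\\
(RN^2b')'+RN^2\Delta_{S^2}b&=\tfrac{21}2C^2N^2y^3e, & b'&=0\ \text{ or }\ b=0\quad\text{at }t=0,\label{b}\\
L\eta&=2\rho\big(Z-(7a-b)\Theta\big), & \eta&=(b-3a)\partial_t\quad\text{at }t=0.\label{eta}
\end{align}

\subsection{Nondegeneracy}
\begin{theorem}\label{nondeg}
For each condition \eqref{lapse} and the corresponding $C$, the operator $D\cF(U_C)$ is an isomorphism.
\end{theorem}
\begin{proof}
By Lemma \ref{index} it is enough to show that the kernel is trivial. The kernel is a finite-dimensional representation of $SO(3)$, so we may take an element of its isotypic component of degree $\ell$. Then $a,b,z$ are spherical harmonics of degree $\ell$ for each $t$. On the cylinder, $a,b=O(r^{-\delta})$, $Z=O(r^{2-\delta})$, $\eta=O(r^{-1-\delta})$ and $R=O(r)$, together with their derivatives. Since $\delta>\frac12$, no integration by parts below has a contribution from infinity.

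\medskip
\textit{Step 1. The case $\ell=0$.} Here $Z=z\Theta$ with $z$ constant. By the maximum principle, a decaying solution of the differential equation in \eqref{a} is determined by $z$ and $a(0)$. The pair $a=(N-1)/2$, $z=-2$ is such a solution, and it has $a'-\frac C2e=\frac14$ at $t=0$. So the pairs $(a,z)$ satisfying both parts of \eqref{a} form a space of dimension at most one.

The variation $\partial_CU_C$ satisfies everything except the lapse condition, and has $a(0)=\partial_C\log\Psi\ne0$. Subtract a multiple of it from our element so that $a=z=0$. The difference has $(RN^2b')'=0$ and $\eta=f\partial_t$, where $f'=-3\rho b$ and $f(0)=b(0)$ by \eqref{eta}. Hence $b(0)=3\int\rho b\,dt$. If $b\neq0$, then $|b|$ is strictly decreasing, which contradicts \eqref{N}. Our element is thus a multiple of $\partial_CU_C$, and it vanishes by Lemma \ref{C}.

\medskip
\textit{Step 2. An integral inequality for $\ell\ge1$.} Put $\Lambda=\ell(\ell+1)\ge2$. We write $\int$ for the integral over the cylinder and $\oint$ for the integral over $\{t=0\}$. Multiplying \eqref{eta} by $Z$ and \eqref{a} by $a$, we get
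\begin{gather}
\int\rho|Z|^2-6\int\rho z(7a-b)-2\oint z(b-3a)=0,\label{IZ}\\
\int\Big[R(a'^2+\Lambda a^2)+6C^2y^3a^2-\tfrac32C^2y^3za\Big]+\oint\big(\tfrac C2za-2Ca^2\big)=0.\label{Ia}
\end{gather}
Add $12/C$ times \eqref{Ia} to \eqref{IZ}, and use
\[
\oint(12za-24a^2)=-\int\Big(12y^3za-\frac6CR(N+3C)a^2\Big)'.
\]
With $H=a'+\frac12(N+3C)a$, the result is
\begin{equation}\label{I}
\int\Big[\rho|Z|^2-12y^3(zH+z'a)+\frac{12R}C\big(H^2+\Lambda_1a^2\big)\Big]+T=0,
\end{equation}
where
\begin{gather*}
\Lambda_1=\Lambda+6C^2y^4+\tfrac14(N^2-9C^2)+\tfrac12N'=\Lambda+\tfrac14(1-9C^2+21C^2y^4),\\
T=6\int\rho zb-2\oint zb=2\int y^3(zb)'.
\end{gather*}
Let $\varpi$ be the restriction of $Z(\partial_t,\cdot)$ to $S^2$. Then $|Z|^2\ge6z^2+2|\varpi|^2$. Since $\dv Z=0$ we have $\dv_{S^2}\varpi=2z'$, and so $\int_{S^2}|\varpi|^2\ge\frac4\Lambda\int_{S^2}z'^2$. We now normalize by
\begin{gather*}
\bar z=\sqrt\rho\,z,\quad \bar z_1=\sqrt{\frac\rho\Lambda}\,z',\quad \bar a=\sqrt{\frac{\Lambda R}C}\,a,\quad
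\bar b=\sqrt{\frac{\Lambda RN^2}{C^3}}\,b,\quad \bar b_1=\sqrt{\frac{RN^2}{C^3}}\,b',\\
p=\sqrt{Cy^4/N}\le y^2,\qquad q=\sqrt{CNy^4}.
\end{gather*}
As $\frac{12R}CH^2-12y^3zH\ge-3p^2\bar z^2\ge-3\bar z^2$, the identity \eqref{I} yields
\begin{equation}\label{Phi}
\int\Phi+T\le0,\qquad \Phi=3\bar z^2+8\bar z_1^2-12p\,\bar z_1\bar a+\frac{12\Lambda_1}\Lambda\bar a^2 .
\end{equation}
Multiplying \eqref{b} by $b/C^3$ gives, for both lapse conditions,
\begin{equation}\label{Ib}
\int\Big[\bar b^2+\bar b_1^2+\frac{21q}{2\sqrt\Lambda}\,\bar z\bar b-\frac{42q^2}\Lambda\,\bar a\bar b\Big]=0 .
\end{equation}
We shall also use that
\begin{equation}\label{q}
q\le C_0\qquad\text{if }C\le C_0\text{ and }C_0\ge\tfrac13 .
\end{equation}
Indeed $N^2y^8\le y^8(1-y+C_0^2y^4)$, and the right side increases on $[0,1]$ because $8-9y+\frac43y^4\ge\frac13$ there.

\medskip
\textit{Step 3. The Robin case.} Multiply \eqref{b} by $2b'/N^2$. Since $b'=0$ at $t=0$, $R'=RN$ and $N'>0$,
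\[
21C^2\int y^3eb'=\Lambda\oint b^2+\int R\Big[\Big(N+\frac{4N'}N\Big)b'^2+\Lambda Nb^2\Big]\ge0 .
\]
Therefore
\[
T\ge\int y^3(2z'b+8ab')=\int\Big[\frac{2pC}N\,\bar z_1\bar b+\frac{8Cp^2}{\sqrt\Lambda}\,\bar a\bar b_1\Big].
\]
Insert this in \eqref{Phi}, add one half of \eqref{Ib}, and minimize the integrand in $\bar z,\bar z_1,\bar b_1$. We obtain $\int(k_1\bar a^2+k_2\bar a\bar b+k_3\bar b^2)\le0$, where
\begin{gather*}
k_1=\frac{12\Lambda_1}\Lambda-\frac92p^2-\frac{32C^2p^4}\Lambda\ge12-\frac92y^4+\frac{3-27C^2+31C^2y^4}\Lambda,\\
k_2=\frac{3p^2C}{2N}-\frac{21q^2}\Lambda,\qquad k_3=\frac12-\frac{p^2C^2}{8N^2}-\frac{147q^2}{64\Lambda}.
\end{gather*}
By Lemma \ref{C} and \eqref{q}, $C^2$ and $q^2$ are at most $0.19$. The lower bound for $k_1$ is affine in $y^4$ and exceeds $7.5$ at $y=0$ and $y=1$. Hence $k_1\ge7.5$, $|k_2|\le2$ and $k_3\ge0.15$. Since $2^2<4\cdot7.5\cdot0.15$, the form is positive definite, and $a=b=0$.

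\medskip
\textit{Step 4. The Dirichlet case.} Now $T=6\int\rho zb=6C\Lambda^{-1/2}\int p\,\bar z\bar b$. Expanding $\int((wb)')^2\ge0$ and using \eqref{w}, we find
\[
\int\bar b_1^2\ge\int\frac{1+21C^2y^4}{4\Lambda}\,\bar b^2 .
\]
Add $\frac47$ times \eqref{Ib} to \eqref{Phi}, use this inequality, and minimize in $\bar z,\bar z_1$. Again $\int(k_1\bar a^2+k_2\bar a\bar b+k_3\bar b^2)\le0$, this time with
\[
k_1=\frac{12\Lambda_1}\Lambda-\frac92p^2,\qquad k_2=-\frac{24q^2}\Lambda,\qquad
k_3=\frac47+\frac1\Lambda\Big(\frac17+3C^2y^4-3(Cp+q)^2\Big).
\]
Here $C,q\le\frac13$ and $pq=Cy^4$, so $(Cp+q)^2\le3C^2y^4+\frac19$. Thus $k_1\ge7.5$, $|k_2|\le\frac43$ and $k_3\ge\frac17$. This form is also positive definite, and $a=b=0$.

In both cases \eqref{IZ} now gives $Z=0$. Then $\eta$ is a decaying conformal Killing field, so it is zero.
\end{proof}

\section{A single moving black hole}
We keep one sphere and one condition \eqref{lapse}, and take $s=0$. We now allow a velocity $v$ and a limit $(\psi_\infty,W_\infty,0)$ at infinity. By Theorem \ref{nondeg} and the implicit function theorem, for $(\psi_\infty,W_\infty,v)$ near $(1,1,0)$ there is a locally unique solution $U$, and $U-(\psi_\infty,W_\infty,0)\in\cX$ depends smoothly on these parameters.

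The right side of \eqref{quad} lies in $C^{2,\alpha}_{7/2}$. Hence $U$ is given, up to $O(r^{-3/2})$, by its limit and the fundamental solution of $\cP$. With $\nu=x/r$,
\begin{equation}\label{exp}
U=\Big(\psi_\infty+\frac m{2r},\ W_\infty-\frac\mu{2r},\ -\frac{W_\infty}{\psi_\infty^7}\,\frac{7P+(P\cdot\nu)\nu}{2r}\Big)+O(r^{-3/2}),\qquad P=\frac1{8\pi}\int_SA(\cdot,\nu).
\end{equation}
The last entry is the vector potential of Bowen and York \cite{BY}. The coefficients $m,\mu,P$, and the remainder in $C^{4,\alpha}_{3/2}$, are smooth in the parameters.

\begin{proposition}\label{single}
Let $\epsilon=|\psi_\infty-1|+|W_\infty-1|$. Then $m$ and $\mu$ are $m_0+O(\epsilon+|v|^2)$, and
\begin{align*}
P&=m_0v+O(\epsilon|v|+|v|^2),\\
\tfrac12(m-\mu)&=\tfrac12m_0(\psi_\infty-W_\infty)-m_0|v|^2+O(\epsilon^2+\epsilon|v|+|v|^3).
\end{align*}
\end{proposition}

The proof shows that $U$ is stationary to sufficiently high order in $v$. It rests on the following lemma.

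\begin{lemma}\label{over}
Let $\Lambda,\lambda\ge0$ and $z=z_0e^{-\lambda t}$. Suppose that $a,a'=O(r^{-1-\delta})$ and
\[
-(Ra')'+(\Lambda R+6C^2y^3)a=\tfrac32C^2y^3z,\qquad a(0)=0,\qquad a'(0)=\tfrac C2z_0 .
\]
Then $a=z=0$.
\end{lemma}
\begin{proof}
If $z_0=0$, then $a=0$. Otherwise we may assume $z_0=1$, and then $a\ge0$ by the maximum principle. Integrating the equation and using \eqref{N}, we reach the contradiction
\[
\frac C2=a'(0)\le\frac32C^2\int_0^\infty y^3dt<\frac32C\int_0^\infty\rho\,dt=\frac C2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{single}]
The functions $m,\mu$ are even in $v$ and $P$ is odd. For $v=0$ the solution is $(\psi_\infty\psi,W_\infty W,W_\infty\psi_\infty^{-3}\beta)$, where $(\psi,W,\beta)=U_C$ and, in the Dirichlet case, $C$ is adjusted slightly. Thus $m/\psi_\infty=\mu/W_\infty$ when $v=0$. It remains to treat the case $\psi_\infty=W_\infty=1$.

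\medskip
\textit{Step 1. Time derivatives.} Put $\tilde\beta=\beta+v$. Define $\dot g,\dot K$ by the vacuum evolution equations
\[
\dot g=-2NK+\mathrm{Lie}_{\tilde\beta}\,g,\qquad
\dot K=-\nabla_g^2N+N(\mathrm{Ric}_g-2K\circ K)+\mathrm{Lie}_{\tilde\beta}K .
\]
Then $\dot g=4ug$, where $u=\tilde\beta\cdot\nabla\log\psi+\frac16\dv\beta$. By \eqref{xcts} the tensor $\dot A=\psi^2\dot K+2uA$ is trace-free. The evolution preserves the constraints, so $\dv\dot A=0$ and $(u\psi,\dot A)$ solves the linearization of the first equation in \eqref{xcts}.

On $S$ the time vector is an outgoing null normal, by \eqref{bc}. The corresponding null second fundamental form is $\frac12\dot g|_S=2ug|_S$, and its trace is zero. Hence $u=0$ on $S$ and the whole form vanishes. By Raychaudhuri's equation the time derivative of the expansion vanishes as well (cf.\ \cite[Section III]{CP}). In other words, $(u\psi,\dot A)$ satisfies the linearization of the first condition in \eqref{bc}.

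The pair $(u,\dot A)\in C^{3,\alpha}_{1+\delta}\times C^{2,\alpha}_{2+\delta}$ is smooth in $v$. It vanishes at $v=0$, where the slicing is time-independent. Let $(u_j,\dot A_j)$ be its Taylor term of degree $j$.

\medskip
\textit{Step 2. First order.} The pair $a=u_1$, $Z=r\dot A_1/C$ solves \eqref{a} with $a=0$ at $t=0$. It is linear and $O(3)$-equivariant in $v$. So, with $Y=v\cdot\nu$, the functions $a,z$ are radial multiples of $Y$, the form $\varpi$ is a radial multiple of $dY$, and $Z$ is determined by $z$ and $\varpi$.

The constant field $v=r^{-1}(Y\partial_t+\nabla_{S^2}Y)$ is conformal Killing. Hence
\[
\int_{S^2}Z(v,\partial_t)=-\frac2r\int_{S^2}(z+z')Y
\]
does not depend on $t$. It is $O(r^{-\delta})$, so $z'=-z$. Lemma \ref{over} gives $a=z=0$, and $\dv_{S^2}\varpi=2z'$ gives $\varpi=0$. Thus $u_1=0$ and $\dot A_1=0$.

If $P_1$ is the linear term of $P$, then \eqref{exp} gives $u_1=(P_1-m_0v)\cdot\nu/(2r^2)+O(r^{-5/2})$. Therefore $P_1=m_0v$.

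\medskip
\textit{Step 3. Second order.} Because the lower terms vanish, $(u_2,\dot A_2)$ also solves \eqref{a}, with $u_2=0$ on $S$. Its average over rotations has constant $z$, so this constant is zero by Lemma \ref{over}. This means that
\begin{equation}\label{flux}
\int_S\dot A(x,\nu)=O(|v|^3).
\end{equation}
The field $\dot A(x,\cdot)$ is divergence-free, so we may compute its flux at infinity. (The same term of the evolution equation underlies Beig's equality of the two masses for stationary spacetimes \cite{Be}.) By \eqref{exp},
\[
\dot A=-\nabla^2(N+2\psi)+v\cdot\nabla A+O(r^{-4})=-\frac{m-\mu}2\,\nabla^2\frac1r+v\cdot\nabla A+O(r^{-7/2}).
\]
We have $(v\cdot\nabla A)(x,\cdot)=v\cdot\nabla\big(A(x,\cdot)\big)-A(v,\cdot)$. The first term has no flux, since the flux of the divergence-free field $A(x,\cdot)$ is unchanged when the sphere is translated. The left side of \eqref{flux} therefore equals $-8\pi\big(\frac12(m-\mu)+P\cdot v\big)$. Together with Step 2 this finishes the proof.
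\end{proof}

\section{The proof of Theorem \ref{main}}
We treat the three assertions in turn. The symbol $\lesssim$ hides constants independent of the centers in the first two, and independent of $\eps$ in the third. In the first two, each pointwise bound also holds for the scaled derivatives that occur in the norms.

\subsection{Widely separated black holes}
Let $U_\infty+u_i^0$ be the Schwarzschild solution outside $S_i$ given by Lemma \ref{C}, and put $U^0=U_\infty+\sum_iu_i^0$. The first assertion is contained in the next theorem.

\begin{theorem}\label{glue}
There are $d_0,\eps_0,\eps_1>0$ with the following property. If $d\ge d_0$ and $|v_i|,|s_i|\le\eps_0$, then $\cF$ has exactly one zero $U$ in the ball $\|U-U^0\|_{\cX}\le\eps_1$. It is smooth, depends smoothly on $(v_i,s_i)$, and has $A(\nu,\nu)<0$ on $\partial\Sigma$. Moreover
\begin{equation}\label{stab}
\|U-V\|_{\cX}\lesssim\|\cF(V)\|_{\cY}\qquad\text{for every $V$ in this ball.}
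\end{equation}
\end{theorem}
\begin{proof}
Put $\Sigma_i=\{x\in\Sigma:r=|x-c_i|\}$ and $\bar r=\max\{r,d\}$. On $\Sigma_i$ we have $|\nabla^lu_i^0|\lesssim r^{-1-l}$, and $|\nabla^lu_j^0|\lesssim\bar r^{-1-l}$ for $j\ne i$. By \eqref{quad}, the interior part of $\cF(U^0)$ is $O(r^{-4}\bar r^{-1}+r^{-2}\bar r^{-2})$. Including the boundary parts,
\[
\|\cF(U^0)\|_{\cY}\lesssim d^{-1}+\max_i(|v_i|+|s_i|).
\]

Let $\cL=D\cF(U^0)$, and let $\cL_i$ be the isomorphism of Theorem \ref{nondeg} outside $S_i$. Choose a partition of unity $(\chi_i)$ with $|\nabla^l\chi_i|\lesssim r^{-l}$ and $|x-c_i|\le2r$ on the support of $\chi_i$. For data $(f,h_1,\dots,h_n)\in\cY$ of norm one, where $h_i$ is the part on $S_i$, put
\[
G(f,h)=\sum_i\xi_i,\qquad \xi_i=\cL_i^{-1}(\chi_if,h_i).
\]
Then $G:\cY\to\cX$ is bounded uniformly in the centers, and $|\nabla^l\xi_j|\lesssim\bar r^{-\delta-l}$ on $\Sigma_i$ for $j\neq i$.

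The interior part of $(\cL G-1)(f,h)$ is $\sum_j(\cL-\cL_j)\xi_j$, in which the second derivatives cancel. On $\Sigma_i$ the term $j=i$ is $O(d^{-1}r^{-2-\delta})$, and the others are $O(r^{-2}\bar r^{-1-\delta}+r^{-4}\bar r^{-\delta})$. The boundary parts are $O(d^{-\delta})$. Hence $\|\cL G-1\|\lesssim d^{-\delta}$, and for large $d$ the operator $\cL$ has a uniformly bounded right inverse. By Lemma \ref{index} it is then invertible.

The second derivative of $\cF$ is uniformly bounded on a ball of fixed radius about $U^0$. So $V\mapsto V-\cL^{-1}\cF(V)$ is a contraction of a smaller ball of fixed radius, provided $d^{-1}$ and $\eps_0$ are small. This gives $U$, its smooth dependence, and \eqref{stab}. The solution is smooth by elliptic regularity. Finally $A(\nu,\nu)$ is close to its Schwarzschild value, which is negative.
\end{proof}

\subsection{Quasi-circular orbits}
\begin{proof}[Proof of the second assertion]
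Put $M=m_1+m_2$ and translate so that $m_1c_1+m_2c_2=0$. We look for
\[
\Omega=\omega\sqrt{M/d^3},\qquad o=d\,\hat o,
\]
with $(\omega,\hat o)$ in a small fixed closed ball $B\subset\R\times\R^2$ about $(1,0)$. Then $|v_i|\lesssim d^{-1/2}$ and $|s_i|\lesssim d^{-3/2}$. Let $U$ be the solution of Theorem \ref{glue}.

\medskip
\textit{Step 1. A better approximation.} For $\{i,j\}=\{1,2\}$, let $U_i$ be the solution of Section 3 outside $S_i$ with velocity $v_i$ and
\[
\psi_\infty=1+\frac{m_j}{2d},\qquad W_\infty=1-\frac{m_j}{2d}.
\]
Let $u_i$ be $U_i$ minus its limit, and put $V=U_\infty+u_1+u_2$. By \eqref{exp} and Proposition \ref{single}, the difference $E_i=V-U_i$ satisfies on $\Sigma_i$
\[
|E_i|\lesssim d^{-3/2}+\min\{rd^{-2},d^{-1}\},\qquad|\nabla E_i|\lesssim\bar r^{-2}.
\]
The interior part of $\cF(V)$ is thus $O(|E_i|r^{-4}+r^{-2}\bar r^{-2})$, and the boundary parts are $O(d^{-3/2})$. By \eqref{stab},
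\begin{equation}\label{UV}
\|U-V\|_{\cX}\lesssim d^{\delta-2}=d^{-5/4}.
\end{equation}

\textit{Step 2. Momentum and masses.} Since $\dv A=0$, the ADM momentum is the sum of the fluxes of $A/(8\pi)$ through $S_1$ and $S_2$. By \eqref{UV} and Proposition \ref{single},
\begin{equation}\label{P}
P_{ADM}=m_1v_1+m_2v_2+O(d^{-1})=-M\Omega d\,\big(e_3\times\hat o+O(d^{-1/2})\big).
\end{equation}

Next we compare the $1/r$ coefficients of the scalar components of $U$ and $V$. By the divergence theorem, their difference is controlled by $\partial_\nu(U-V)$ on $\partial\Sigma$ and by the integral of $\Delta(U-V)$. By \eqref{UV}, the boundary term is $O(d^{-5/4})$. The same holds for the integral of the difference between the right sides of \eqref{quad} at $U$ and at $V$, because $r^{-2-2\delta}$ is integrable.

What is left is the integral of the scalar components of $\cF(V)$. The scalar right sides contain no gradient other than $\nabla\beta$, and by \eqref{exp} the shift of $u_j$ has gradient $O(d^{-1/2}\bar r^{-2})$ on $\Sigma_i$. So these components are $O(|E_i|r^{-4}+d^{-1/2}r^{-2}\bar r^{-2})$, and their integral is $O(d^{-3/2})$.

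If $\psi\sim1+m/(2r)$ and $W\sim1-\mu/(2r)$, then $M_{ADM}-M_K=\frac12(m-\mu)$. The coefficients of $V$ are the sums of those of $U_1$ and $U_2$. Proposition \ref{single} therefore gives
\begin{equation}\label{vir}
\begin{aligned}
M_{ADM}-M_K&=\frac{m_1m_2}d-m_1|v_1|^2-m_2|v_2|^2+O(d^{-5/4})\\
&=\frac1d\Big(m_1m_2-\omega^2\big(m_1m_2+M^2|\hat o|^2\big)+O(d^{-1/4})\Big).
\end{aligned}
\end{equation}

\textit{Step 3. Choosing the orbit.} By uniqueness, $U$ is invariant under $x_3\mapsto-x_3$, so $P_{ADM}$ is horizontal. By \eqref{P} and \eqref{vir}, the orbit is quasi-circular exactly when
\[
\Gamma(\omega,\hat o):=\big(\omega^2(m_1m_2+M^2|\hat o|^2)-m_1m_2,\ \hat o\big)=\mathcal R(\omega,\hat o),
\]
where $\mathcal R$ is continuous on $B$ and $O(d^{-1/4})$. The map $\Gamma$ is a diffeomorphism of $B$ onto a neighborhood of $0=\Gamma(1,0)$. For large $d$, Brouwer's theorem applied to $\Gamma^{-1}\circ\mathcal R$ gives a solution with $|\omega-1|+|\hat o|\lesssim d^{-1/4}$.
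\end{proof}

\subsection{Black holes at arbitrary distance}
For two disjoint spheres, Misner's method of images \cite[Lemma 3]{Mi} (see also \cite[Section III B]{DJK}) gives a function $\psi_0>0$ with
\begin{equation}\label{misner}
\Delta\psi_0=0,\qquad \partial_\nu\psi_0+\frac{\psi_0}{2r_i}=0\ \text{ on }S_i,\qquad\psi_0\to1\ \text{ at infinity}.
\end{equation}
The third assertion is therefore a special case of the following theorem.

\begin{theorem}
Let $n\ge1$, assume that \eqref{misner} has a positive solution, and let $\mathsf K>0$. For all small $\eps>0$ and all $|v_i|,|s_i|\le\mathsf K\eps$, the problem \eqref{xcts}--\eqref{bc} has a smooth solution with $W=\eps\psi^3$ on $\partial\Sigma$.
\end{theorem}

We use Korn's inequality for $L$ \cite{D2}: on a ball of radius $t$ in $\R^3$, every $H^1$ vector field $Y$ lies within $O(t)\|LY\|_{L^2}$ of a conformal Killing field in $L^2$. These fields form a finite-dimensional space of polynomials. Consequently, if $Y$ vanishes on a sub-ball of comparable radius, then $\|Y\|_{L^2}\lesssim t\|LY\|_{L^2}$.

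\begin{proof}
With this lapse condition, the boundary value of $\beta$ on $S_i$ is that of the conformal Killing field $\eps(x-c_i)/r_i+s_i\times(x-c_i)-v_i$. Cutting these fields off, we write the condition as $\beta=\eps X$ on $\partial\Sigma$. Here $X$ is bounded in $C^1$ and supported in a fixed compact set, and $LX=0$ in a fixed neighborhood of $\partial\Sigma$.

\medskip
\textit{Step 1. A compact convex set.} Let $\vartheta$ be the distance to $\partial\Sigma$, and put $\sigma=\eps+\vartheta$. Let $[f]_j$ be the supremum over $x$ of the $C^{j,\alpha}$ norm of $f$ on $\Sigma\cap B(x,\sigma(x)/4)$, rescaled to unit size. Let $W_\eps$ be harmonic, equal to $\eps\psi_0^3$ on $\partial\Sigma$ and to $1$ at infinity. By Hopf's lemma it is comparable to $\min\{\sigma,1\}$.

The set $\mathcal C=\{(a,b):[a]_0\le1,\ [b]_0\le1\}$ is convex, and it is compact for locally uniform convergence. Given $(a,b)\in\mathcal C$, put
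\[
\psi=\psi_0e^a,\qquad W=W_\eps e^b,\qquad\omega=W\psi^{-7}.
\]
Let $\beta$ minimize $\int_\Sigma\omega^{-1}|L\beta|^2$ among fields with $Y:=\beta-\eps X\in\dot H^1_0(\Sigma)$. Then $A=L\beta/(2\omega)$ is divergence-free, and comparison with $\eps X$ gives
\begin{equation}\label{en}
\int_\Sigma\omega|A|^2\lesssim\eps^2 .
\end{equation}

\textit{Step 2. The energy does not concentrate at the boundary.} We use Widman's hole-filling argument \cite{Wi}. Put $E(t)=\int_{\vartheta<t}\omega|A|^2$, and extend $Y$ by zero into the balls. For small $t$, test $\dv A=0$ with $\chi^2Y$, where $\chi=1$ for $\vartheta\le t$ and $\chi=0$ for $\vartheta\ge2t$. Then apply Korn's inequality on balls of radius $4t$ centered on $\partial\Sigma$. This gives
\[
E(t)\lesssim t^{-3}\int_{\vartheta<2t}|Y|^2\lesssim t^{-1}\int_{\vartheta<4t}|LY|^2\lesssim t^{-1}\int_{\vartheta<4t}\sigma\,\omega|A|^2 .
\]
If $0<\theta<1$ and $\theta t\ge\eps$, we conclude that
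\[
E(\theta t)\le C_1\theta E(\theta t)+C_1\big(E(4t)-E(\theta t)\big)
\]
with a fixed constant $C_1\ge1$. For $\theta=1/(2C_1)$ this says $E(\theta t)\le\frac{2C_1}{1+2C_1}E(4t)$. By iteration and \eqref{en}, there is a fixed $\gamma\in(0,1)$ such that $E(t)\lesssim\eps^2t^\gamma$ for $t\ge\eps$. Summing over dyadic layers, we get $\int_\Sigma|A|^2\lesssim\eps^{1+\gamma}$.

On a ball of radius comparable to $\sigma(x)$, the equation $\dv(\omega^{-1}L\beta)=0$ rescales to a uniformly elliptic system with uniformly H\"older coefficients. We apply Korn's inequality and the Schauder estimates to $Y$ on boundary balls, and to $\beta$ minus a conformal Killing field on interior balls. They bound the scaled H\"older norm of $A$ by $\sigma^{-3/2}$ times its local $L^2$ norm. Summing over the boundary balls for the last term, we obtain
\begin{equation}\label{A}
\|A\|_{L^2(\Sigma)}+[\sigma^{3/2}A]_0+\eps^{1/2}\|A\|_{L^2(\partial\Sigma)}\lesssim\eps^{(1+\gamma)/2}.
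\end{equation}

\textit{Step 3. The fixed point.} Define $\tilde\psi$ and $\tilde W$, tending to $1$ at infinity, by the linear problems
\begin{align*}
\Delta\tilde\psi&=-\tfrac18\psi^{-7}|A|^2, & \partial_\nu\tilde\psi+\frac{\tilde\psi}{2r_i}&=-\tfrac14\psi^{-3}A(\nu,\nu)\quad\text{on }S_i,\\
\Delta\tilde W&=\tfrac78W\psi^{-8}|A|^2, & \tilde W&=\eps\tilde\psi^3\quad\text{on }S_i.
\end{align*}
For $f=\tilde\psi/\psi_0-1$, the first is a Neumann problem for $\dv(\psi_0^2\nabla\,\cdot\,)$, whose Green function is $O(|x-x'|^{-1})$. Splitting the Green integrals at $|x-x'|=\eps$ and using \eqref{A}, we find
\[
\sup|f|\lesssim\eps^\gamma+\eps^{\gamma/2}|\log\eps|^{1/2}.
\]
The scaled Schauder estimates and \eqref{A} then give $[f]_1\to0$ as $\eps\to0$, uniformly on $\mathcal C$.

The function $\tilde W-W_\eps$ is the sum of a harmonic function and a Dirichlet potential. The former is $O(\sup|f|)\,W_\eps$ by the maximum principle. For the latter we have $W|A|^2\lesssim\eps^{\gamma-1}$ by \eqref{A}, and $\int W|A|^2\lesssim\eps^2$ by \eqref{en}. Splitting at $|x-x'|=\eps^{1-\gamma/3}$ bounds it by $O(\eps^{1+\gamma/3})$, which is $o(W_\eps)$. The scaled Schauder estimates now give $[\tilde W/W_\eps-1]_0\to0$, uniformly on $\mathcal C$.

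For small $\eps$, the map $(a,b)\mapsto\big(\log(\tilde\psi/\psi_0),\log(\tilde W/W_\eps)\big)$ therefore sends $\mathcal C$ into itself. It is continuous: if $(a,b)$ converges locally uniformly in $\mathcal C$, then $A$ converges in $L^2$, and by \eqref{A} locally uniformly, so the Green integrals converge. The Schauder--Tychonoff theorem gives a fixed point, which solves \eqref{xcts}--\eqref{bc} with $W=\eps\psi^3$ on $\partial\Sigma$.

Each passage from $(\psi,W)$ to $A$ and back gains one derivative, so the solution is smooth up to the boundary. Finally $\beta\in L^6$, and the interior estimates show that $\beta\to0$ at infinity.
\end{proof}

\end{document}
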